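# Nonlocal symmetries of linearly degenerate equations: a criterion of Lax integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rdDym, 3D Pavlov, universal hierarchy, modified Veronese web and Veronese web equations have large Lie algebras of nonlocal symmetries in the coverings generated by their Lax pairs. We prove a converse. If a linearly degenerate equation $f^{ij}(\nabla u)u_{ij}=0$ in three variables has a single essentially nonlocal symmetry, in any analytic covering, then it is linearizable or equivalent to one of these five. Without linear degeneracy, one such symmetry still forces integrability unless its nonlocal part has order exactly $-1$, and this exception does occur. We also show that in every covering of the five equations the nontautological symmetries are of order at most one.

2020 *Mathematics Subject Classification.* 35B06, 37K10.

## Introduction and notation

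In [2, 3], Baran, Krasil'shchik, Morozov and Vojčák expanded Lax pairs in the spectral parameter and described the Lie algebras of nonlocal symmetries in the resulting coverings $\tau^\pm$. Together with [11], this work treats five equations:

- the rdDym equation $u_{ty}=u_xu_{xy}-u_yu_{xx}$;
- the 3D Pavlov equation $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$;
- the universal hierarchy equation (UHE) $u_{yy}=u_tu_{xy}-u_yu_{tx}$;
- the modified Veronese web equation (mVWE) $u_{ty}=u_tu_{xy}-u_yu_{tx}$;
- the Veronese web equation (VWE) $u_yu_{tx}+\rho u_xu_{ty}-(\rho+1)u_tu_{xy}=0$, $\rho\ne0,-1$.

The algebras are assembled from Witt-type algebras and loop algebras; see [13] for a similar result in four dimensions. The five equations are linearly degenerate members of the class
$$
f^{ij}(u_1,u_2,u_3)\,u_{ij}=0,\qquad f^{ij}=f^{ji},\quad \det(f^{ij})\neq0,\quad i,j=1,2,3. \tag{1}
$$
The paper [3] closes by asking what, apart from linear degeneracy, accounts for such symmetries.

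We show that for linearly degenerate equations (1) the answer is Lax integrability, and that one nonlocal symmetry already forces it. Two kinds of shadows must be discounted, because every equation has them. These are the generic solution of the linearized equation, and local symmetries, possibly with their parameters renamed as nonlocal variables. We call the remaining shadows *essential*; the precise definition is in Section 1.2. The main result is Theorem 3:

> *A linearly degenerate equation (1) has an essential shadow in some covering if and only if it is equivalent to one of the five equations above or to the linear wave equation.*

The results of [2, 3, 11] concern particular equations in particular coverings, whereas here both are arbitrary. We assume no hierarchy, recursion operator, grading or polynomiality.

Integrability in the class (1) has been characterized by hydrodynamic reductions and dispersionless Lax pairs [4], and by Einstein–Weyl geometry [5, 8]. The integrable linearly degenerate equations were listed by Ferapontov and Moss [9]. Ferapontov and Khusnutdinova remarked that the standard symmetry approach does not seem to work for multidimensional quasilinear systems [7]. One symmetry is known to imply integrability for certain scalar evolution equations in two variables [16], while the symmetry tests of [14, 15] for nonlocal equations prescribe the form of the nonlocality.

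The idea of our proof goes back to Zakharov and Schulman [18]: an additional invariant forces resonant interactions of waves to vanish. We carry it out algebraically, on a generic solution. We lift a shadow to the eikonal equation and show that the second variation of the eikonal has a pole whose residue is the obstruction to integrability.

Section 1 develops the calculus of symbols, and Section 2 computes the residue. Nonintegrable equations are studied in Section 3 and linearly degenerate ones in Section 4. The results are collected in Table 2 in Section 5.

Repeated indices are summed, and subscripts on functions denote total derivatives. We write $f^{ij,k}=\partial f^{ij}/\partial u_k$, and similarly $f^{ij,kl}$. For covectors we set
$$
\langle\xi,\eta\rangle=f^{ij}\xi_i\eta_j,\qquad
\langle\xi,\eta\rangle_\zeta=f^{ij,k}\xi_i\eta_j\zeta_k,\qquad
\langle\xi,\xi\rangle_{\eta\zeta}=f^{ij,kl}\xi_i\xi_j\eta_k\zeta_l .
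$$
The null cone $C$ is given by $g(\xi)=\langle\xi,\xi\rangle=0$. We parametrize it by $\xi=s\,\theta(\lambda)$, where $\theta(\lambda)=\mathbf b_0+\lambda\mathbf b_1+\lambda^2\mathbf b_2$ and the basis $\mathbf b_0,\mathbf b_1,\mathbf b_2$, which depends on $\nabla u$, is chosen so that $\langle\theta(\lambda),\theta(\mu)\rangle=(\lambda-\mu)^2$.

Equation (1) is *linearly degenerate* when $\langle\xi,\xi\rangle_\xi=0$ on $C$ [9, Theorem 1]. Two equations are *equivalent* if they are related by a complex linear transformation of $(x^1,x^2,x^3,u)$.

## 1. Preliminaries

### 1.1. Coverings and shadows

All objects are complex analytic and all considerations are local. Real analytic equations and coverings are included by complexification.

Let $\mathcal E$ be the infinite prolongation of (1), and let $\tilde{\mathcal E}\to\mathcal E$ be a covering [12] with at most countably many nonlocal variables. Every function depends on finitely many coordinates. We shrink domains when necessary, for example to adjoin a root of a polynomial.

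Denote by $K$ the field of meromorphic functions on the covering at hand, and by $\mathcal D=K[D_1,D_2,D_3]$ the ring of operators in total derivatives. The principal symbol of $Q\in\mathcal D$ is $\sigma(Q)$. A *shadow* is a solution $\varphi\in K$ of
$$
\ell\varphi=0,\qquad \ell=f^{ij}D_iD_j+f^{ij,k}u_{ij}D_k .
$$
The $u$-component of every nonlocal symmetry is a shadow.

Let $\delta h=dh-h_i\,dx^i$ be the Cartan differential; it commutes with the $D_i$. Put $\omega=\delta u$ and $\Omega_0=\mathcal D\omega\cong\mathcal D/\mathcal D\ell$.

If $\delta h^1,\dots,\delta h^n$ are independent and $\delta h=c_k\,\delta h^k$, then locally $h$ is a function of $x,h^1,\dots,h^n$, with partial derivatives $c_k$. This gives the following fact.

$(*)$ *The linear relations among the differentials of finitely many functions are spanned by relations whose coefficients depend only on $x$ and these functions.*

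For a Cartan form $\alpha$, let $\operatorname{Ch}(\alpha)$ be the common zero set of the symbols $\sigma(Q)$ with $Q\alpha\in\Omega_0$. This is the characteristic variety of the module $(\mathcal D\alpha+\Omega_0)/\Omega_0$. Recall that the characteristic variety of a finitely generated module does not depend on the generators, and is the union of those of any submodule and the corresponding quotient [10, Appendix D].

We call $\alpha$ *admissible* if $C\not\subset\operatorname{Ch}(\alpha)$, and *tame* if $\dim\operatorname{Ch}(\alpha)\le1$. Both classes are $\mathcal D$-modules. A function $h$ is admissible or tame if $\delta h$ is. Each of these two classes of functions is closed under total derivatives and analytic operations. For example, every function on the coverings $\tau^\pm$ of [3] is tame, since each nonlocal variable is given by two first order equations in terms of the preceding ones.

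Applying $\delta$ to $\ell\varphi=0$, we get
$$
\ell(\delta\varphi)=-\bigl(f^{ij,k}\varphi_kD_iD_j+\text{terms of first order}\bigr)\omega . \tag{2}
$$
Thus $\operatorname{Ch}(\delta\varphi)\subset C$, and there are two cases.

- If $\operatorname{Ch}(\delta\varphi)=C$, division by $\ell$ shows that $Q\,\delta\varphi\in\Omega_0$ only for $Q\in\mathcal D\ell$. Then $\varphi$ satisfies no differential equation over $\mathcal E$ other than the consequences of $\ell\varphi=0$. It is the pull-back of the fiber coordinate of the tangent covering under a submersion, and we call it *tautological*.
- Otherwise $\varphi$ is tame, because $C$ is an irreducible surface.

### 1.2. Symbols

Let $F\supset K$ be a field with three chosen elements $\kappa_1,\kappa_2,\kappa_3$. A *symbol map* on a $\mathcal D$-module $M$ consists of an exhaustive increasing filtration by subspaces $M_m$, $m\in\mathbb Z$, and $K$-linear maps $\sigma_m\colon M_m\to F$ such that
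$$
\ker\sigma_m=M_{m-1},\qquad D_iM_m\subset M_{m+1},\qquad \sigma_{m+1}(D_i\alpha)=\kappa_i\sigma_m(\alpha).
$$
The *order* of $\alpha$ is $\operatorname{ord}\alpha=\inf\{m:\alpha\in M_m\}$, possibly $-\infty$. Its *symbol* $\sigma(\alpha)$ is $\sigma_{\operatorname{ord}\alpha}(\alpha)$, or $0$ if the order is $-\infty$. An operator $Q$ is *noncharacteristic* if $\sigma(Q)(\kappa)\ne0$.

The next lemma is an elementary case of algebraic microlocalization [6].

**Lemma 1.** *Let $M\subset N$ be $\mathcal D$-modules, and suppose that every element of $N$ is sent into $M$ by some noncharacteristic operator. Then a symbol map on $M$ extends uniquely to $N$.*

*Proof.* Let $\alpha\in N$ and $\mathcal I=\{Q:Q\alpha\in M\}$. Choose $Q_1,\dots,Q_r\in\mathcal I$ whose symbols generate the ideal $\operatorname{gr}\mathcal I$. Every $Q\in\mathcal I$ equals $\sum A_kQ_k$ with $\operatorname{ord}A_k+\operatorname{ord}Q_k\le\operatorname{ord}Q$. Hence
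$$
m=\sup_{0\ne Q\in\mathcal I}\bigl(\operatorname{ord}Q\alpha-\operatorname{ord}Q\bigr)<+\infty .
$$
Put $\operatorname{ord}\alpha=m$. If $m$ is finite, then $\sigma(Q)\mapsto\sigma_{m+\operatorname{ord}Q}(Q\alpha)$ defines a nonzero homomorphism $\operatorname{gr}\mathcal I\to F$ of modules over the polynomial ring. Since $\operatorname{gr}\mathcal I$ contains a polynomial that does not vanish at $\kappa$, this homomorphism is multiplication by a nonzero element of $F$. We take that element as $\sigma_m(\alpha)$.

The order and symbol of $\alpha$ can therefore be read off from $Q\alpha$ for any one noncharacteristic $Q\in\mathcal I$. Finitely many elements of $N$ have a common such $Q$, as one sees by applying the hypothesis repeatedly. This gives additivity. To get the rules for $A\in K$ and $A=D_i$, take a noncharacteristic $Q$ with $QA\alpha\in M$ and note that $QA\in\mathcal I$. ∎

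The module $\Omega_0$ has the symbol map $P\omega\mapsto\sigma(P)|_C$, with $F=K(C)$. Its nonzero elements have nonnegative order and polynomial symbols. Lemma 1 extends this map to the span $\Omega$ of the differentials of admissible functions. A form of order $m$ has as its symbol a homogeneous rational function of degree $m$ on $C$. Orders and symbols do not change on pull-back to a larger covering.

If $h$ is tame, then by $(*)$ a relation $Q\,\delta h=P\omega$ with noncharacteristic $Q$ can be chosen with tame coefficients. So, for any operator $P'$ with tame coefficients, the symbol of $\delta h-P'\omega$ *has tame coefficients*, that is, it is a quotient of polynomials with tame coefficients.

**Definition.** The *nonlocal order* of a nontautological shadow is
$$
\nu(\varphi)=\min_{\alpha\in\Omega_0}\operatorname{ord}(\delta\varphi-\alpha).
$$
A shadow is *essential* if it is nontautological and $\nu(\varphi)>-\infty$.

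The minimum is reached by subtracting polynomial symbols one at a time. It is therefore attained at $\alpha=P\omega$ for some $P$ with tame coefficients.

An equivalence transformation preserves $\mathcal D$ and $\Omega_0$. It multiplies $\omega$ and $\varphi$ by a function on $\mathcal E$ and changes each $\delta h$ by a multiple of $\omega$. Hence it preserves essential shadows.

Consider the derivation
$$
H=2f^{ij}\xi_iD_j-D_k(f^{ij})\,\xi_i\xi_j\,\frac{\partial}{\partial\xi_k},
$$
where $D_j$ acts on coefficients. Since $Hg=0$, it acts on $K(C)$.

**Lemma 2.** *If $\alpha\in\Omega$ has order at most $m$, then $\ell\alpha$ has order at most $m+1$, and $\sigma_{m+1}(\ell\alpha)=H\sigma_m(\alpha)$.*

*Proof.* The commutator $[\ell,P]$ has symbol $H\sigma(P)$ in order $\operatorname{ord}P+1$. Write $Q\alpha=P\omega$ with $Q$ noncharacteristic and $\operatorname{ord}P\le m+\operatorname{ord}Q$. Then $Q\ell\alpha=[\ell,P]\omega-[\ell,Q]\alpha$, and it remains to take symbols. ∎

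### 1.3. Second variations

The module $\Omega\otimes_K\Omega$ has a symbol map with $F=K(C\times C)$ and $\kappa=\eta+\zeta$. Orders add, and the symbol of $\alpha\otimes\beta$ is $\sigma(\alpha)(\eta)\,\sigma(\beta)(\zeta)$. The axioms are checked in a basis, adapted to the filtration, of a finite-dimensional subspace of $\Omega$. We embed $S^2\Omega$ by $\alpha\beta\mapsto\alpha\otimes\beta+\beta\otimes\alpha$.

Let $z$ denote all coordinates on the covering except $x$. Define $jh$ as the Taylor expansion of $h(x,z+\dot z)-h(x,z)$ modulo cubic terms in $\dot z$. A product $jh\cdot jh'$ is identified with $\delta h\,\delta h'\in S^2\Omega$. The total derivatives act on these expansions by $D_i\,jh=j\,D_ih$ and the Leibniz rule. For an analytic function $\Phi$ we have
$$
j\Phi(x,h^1,\dots,h^n)=\frac{\partial\Phi}{\partial h^a}\,jh^a+\frac12\frac{\partial^2\Phi}{\partial h^a\partial h^b}\,\delta h^a\,\delta h^b . \tag{3}
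$$

Let $J$ be spanned by $S^2\Omega$ and the $jh$ with $h$ admissible. By (3), the linear part $e\mapsto\bar e$ identifies $J/S^2\Omega$ with $\Omega$. The characteristic variety of $\mathcal D\bar e$ lies in $C\cup\operatorname{Ch}(\bar e)$, so some $Q\ne0$ kills $\bar e$. Every nonzero operator is noncharacteristic here, since $\eta+\zeta$ is a generic covector. Thus Lemma 1 extends the symbol map from $S^2\Omega$ to $J$.

For a nonzero null covector $\xi\in K^3$, put
$$
\Pi_\xi=\{(\eta,\zeta)\in C\times C:\ \langle\xi,\eta+\zeta\rangle=0\}.
$$
Choose the parametrization of $C$ so that $\xi$ is proportional to $\theta(0)$. Then $\Pi_\xi$ is the irreducible hypersurface with generic point
$$
\eta=r\mu'^2\theta(\mu),\qquad \zeta=-r\mu^2\theta(\mu').
$$
On it, $\eta$ and $\zeta$ each sweep out $C$, and
$$
\eta+\zeta=r(\mu'-\mu)\bigl((\mu+\mu')\mathbf b_0+\mu\mu'\mathbf b_1\bigr)
$$
sweeps out the plane $\xi^\perp$. Moreover, *a function that is homogeneous in $\eta$ and $\zeta$ separately and vanishes on $\Pi_\xi$ is zero*, because $\mu$ and $\mu'$ are arbitrary.

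**Lemma 3.** *If $e\in J$ and $\bar e$ is tame, then $\sigma(e)$ has no pole along $\Pi_\xi$.*

*Proof.* The set $C\cup\operatorname{Ch}(\bar e)$ does not contain the plane $\xi^\perp$. So $Qe\in S^2\Omega$ for some $Q$ whose symbol does not vanish identically on this plane. Then $\sigma(e)=\sigma(Qe)/\sigma(Q)(\eta+\zeta)$. The numerator is a sum of products $a(\eta)b(\zeta)$, and these have no pole along $\Pi_\xi$. The denominator does not vanish identically on $\Pi_\xi$. ∎

### 1.4. Inessential shadows

A local symmetry has $\nu=-\infty$. So does a local symmetry such as $Y(y)u_y$ of the rdDym equation when $Y,Y',\dots$ are declared to be nonlocal variables. The next statement shows that $\nu=-\infty$ gives nothing beyond such families.

**Proposition 1.** *Let $\varphi$ be a nontautological shadow with $\nu(\varphi)=-\infty$. At every point of $\tilde{\mathcal E}$ outside a countable union of hypersurfaces there is a formal power series $\Phi$, in finitely many coordinates of $\mathcal E$, such that $\ell\Phi=0$ and all total derivatives of $\Phi$ and $\varphi$ agree at that point.*

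*Proof.* Let $L$ be the field of functions $h$ with $\delta h\in\Omega_0+\mathcal D\,\delta\varphi$. By $(*)$ we may use $L$ as the field of coefficients in place of $K$. Write $\delta\varphi=P\omega+\beta$ with $\operatorname{ord}\beta=-\infty$. The span of $\delta L$ is then $\Omega_0\oplus\mathcal T$, where $\mathcal T=\mathcal D\beta$.

The differential $\delta$, taken modulo $\mathcal T$, is a $\mathcal D$-linear map $\mathcal T\to\Lambda^2\Omega_0$. Every element of $\mathcal T$ is killed by a nonzero operator. No nonzero element of $\Lambda^2\Omega_0\subset\Omega_0\otimes\Omega_0$ is, since it has a nonzero symbol. So the map vanishes, and $d\mathcal T$ lies in the ideal generated by $\mathcal T$.

Let $y^a$ run over the internal coordinates of $\mathcal E$, including $x$. Define derivations $\partial_a$ of $L$ by $dh\equiv\partial_a(h)\,dy^a \pmod{\mathcal T}$. The identity $d^2h=0$ shows that they commute. On functions on $\mathcal E$ they are the usual partial derivatives, and $D_i=D_i(y^a)\,\partial_a$ on $L$. Only finitely many $\partial_a\varphi$ are nonzero. At a point where all iterated derivatives $\partial_{a_1}\cdots\partial_{a_n}\varphi$ are holomorphic, take for $\Phi$ the Taylor series with these derivatives. ∎

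## 2. The eikonal covering

### 2.1. The obstruction to integrability

For null covectors $\xi,\eta,\zeta$, define
$$
\gamma_{\xi\eta}=-\frac{\langle\xi,\xi\rangle_\eta}{2\langle\xi,\eta\rangle},
$$
$$
G=2\langle\eta,\zeta\rangle\gamma_{\xi\eta}\gamma_{\xi\zeta}+2\langle\xi,\eta\rangle_\zeta\,\gamma_{\xi\eta}+2\langle\xi,\zeta\rangle_\eta\,\gamma_{\xi\zeta}+\langle\xi,\xi\rangle_{\eta\zeta},
$$
$$
\Delta(\xi,\eta,\zeta)=G+2(\gamma_{\xi\zeta}-\gamma_{\xi\eta})\bigl(\gamma_{\zeta\eta}\langle\xi,\eta\rangle-\gamma_{\eta\zeta}\langle\xi,\zeta\rangle\bigr). \tag{4}
$$
The function $\Delta$ is symmetric in $\eta,\zeta$ and homogeneous of degrees $2,1,1$ in $\xi,\eta,\zeta$. Its coefficients depend only on $\nabla u$. It can have poles only where two of its arguments are proportional.

We recall the definition of integrability from [4, Section 2]. One looks for solutions with $\nabla u=\mathbf p(R^1,\dots,R^N)$, where the phases $R^a$ satisfy a pair of commuting diagonal systems of hydrodynamic type. The covectors $\xi^a=\partial_a\mathbf p$ must be null. The commutativity conditions say that, for $a\neq b$, the covector $\partial_a\partial_b\mathbf p$ lies in the span of $\xi^a$ and $\xi^b$. Differentiating the null conditions fixes the two coefficients and gives the Gibbons–Tsarev system
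$$
\partial_a\mathbf p=\xi^a,\qquad \partial_b\xi^a=W_{\xi^a\xi^b}\quad(a\ne b),\qquad W_{\xi\eta}=\gamma_{\eta\xi}\,\xi+\gamma_{\xi\eta}\,\eta . \tag{5}
$$
Equation (1) is *integrable* if the compatibility conditions of (5) hold identically. This is equivalent to the existence of a dispersionless Lax pair [4, Theorem 3].

The compatibility conditions involve three phases at a time. Denote their covectors by $\xi,\eta,\zeta$, and the corresponding derivatives, computed by virtue of (5), by $\partial_\xi,\partial_\eta,\partial_\zeta$.

**Proposition 2.** *One has*
$$
\Delta=-2\langle\xi,\eta\rangle\bigl(\partial_\zeta\gamma_{\xi\eta}+\gamma_{\xi\eta}\gamma_{\zeta\eta}-\gamma_{\zeta\xi}\gamma_{\xi\eta}-\gamma_{\xi\zeta}\gamma_{\zeta\eta}\bigr), \tag{6}
$$
*and Equation (1) is integrable if and only if $\Delta=0$.*

*Proof.* Compatibility means that $Z_\zeta=\partial_\zeta W_{\xi\eta}$ coincides with $Z_\xi$ and $Z_\eta$, defined by permuting the phases. The covectors $\xi,\eta,\zeta$ form a basis, and the $\zeta$-component of $Z_\zeta$ is
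$$
z_\zeta=\gamma_{\eta\xi}\gamma_{\xi\zeta}+\gamma_{\xi\eta}\gamma_{\eta\zeta}.
$$
Put $Z=z_\xi\,\xi+z_\eta\,\eta+z_\zeta\,\zeta$. Compatibility is then equivalent to $Z_\xi=Z_\eta=Z_\zeta=Z$.

The $\eta$-component of $Z_\zeta-Z$ is the bracket in (6). Its $\xi$-component is the same bracket with $\xi$ and $\eta$ interchanged. So the second assertion follows from (6), and (6) amounts to $\Delta=-2\langle\xi,Z_\zeta-Z\rangle$.

Apply $\partial_\zeta$ to the identity $2\langle\xi,W_{\xi\eta}\rangle+\langle\xi,\xi\rangle_\eta=0$. This gives
$$
-2\langle\xi,Z_\zeta\rangle=2\langle W_{\xi\eta},W_{\xi\zeta}\rangle+2\langle\xi,W_{\xi\eta}\rangle_\zeta+2\langle\xi,W_{\xi\zeta}\rangle_\eta+\langle\xi,\xi\rangle_{W_{\eta\zeta}}+\langle\xi,\xi\rangle_{\eta\zeta}.
$$
The terms on the right are
$$
\begin{aligned}
\langle W_{\xi\eta},W_{\xi\zeta}\rangle&=\gamma_{\eta\xi}\gamma_{\xi\zeta}\langle\xi,\zeta\rangle+\gamma_{\zeta\xi}\gamma_{\xi\eta}\langle\xi,\eta\rangle+\gamma_{\xi\eta}\gamma_{\xi\zeta}\langle\eta,\zeta\rangle,\\
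\langle\xi,W_{\xi\eta}\rangle_\zeta&=-2\gamma_{\eta\xi}\gamma_{\xi\zeta}\langle\xi,\zeta\rangle+\gamma_{\xi\eta}\langle\xi,\eta\rangle_\zeta,\\
\langle\xi,\xi\rangle_{W_{\eta\zeta}}&=-2\gamma_{\xi\eta}\gamma_{\zeta\eta}\langle\xi,\eta\rangle-2\gamma_{\xi\zeta}\gamma_{\eta\zeta}\langle\xi,\zeta\rangle,
\end{aligned}
$$
together with the second of these with $\eta$ and $\zeta$ interchanged. Add $2\langle\xi,Z\rangle=2z_\eta\langle\xi,\eta\rangle+2z_\zeta\langle\xi,\zeta\rangle$. The terms containing $\gamma_{\eta\xi}$ or $\gamma_{\zeta\xi}$ cancel, and (4) remains. ∎

### 2.2. The resonance

An *eikonal* is a function $S$ on a covering such that $\xi=(S_1,S_2,S_3)$ is nonzero and
$$
f^{ij}S_iS_j=0. \tag{7}
$$

**Proposition 3.** *An eikonal is admissible, $\operatorname{ord}\delta S\le0$ and $\operatorname{ord}jS\le1$. Moreover, $\sigma_0(\delta S)=\gamma_{\xi\eta}$ and*
$$
\sigma_1(jS)=\gamma_{\xi\eta}\gamma_{\eta\zeta}+\gamma_{\xi\zeta}\gamma_{\zeta\eta}-\frac{\Delta(\xi,\eta,\zeta)}{2\langle\xi,\eta+\zeta\rangle}. \tag{8}
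$$

*Proof.* Applying $\delta$ to (7) gives $2f^{ij}S_iD_j\,\delta S+f^{ij,k}S_iS_jD_k\omega=0$. This proves admissibility and the assertions about $\delta S$.

Applying $j$ to (1) gives
$$
\ell(ju)+f^{ij,k}\,\delta u_k\,\delta u_{ij}+\tfrac12f^{ij,kl}u_{ij}\,\delta u_k\,\delta u_l=0 .
$$
Since $g(\eta+\zeta)=2\langle\eta,\zeta\rangle$, we find $\operatorname{ord}ju\le1$ and $\sigma_1(ju)=\gamma_{\eta\zeta}+\gamma_{\zeta\eta}$.

Applying $j$ to (7) gives
$$
2f^{ij}S_iD_j\,jS+f^{ij,k}S_iS_jD_k\,ju+f^{ij}\delta S_i\,\delta S_j+2f^{ij,k}S_i\,\delta S_j\,\delta u_k+\tfrac12f^{ij,kl}S_iS_j\,\delta u_k\,\delta u_l=0 .
$$
The last three terms have order at most $2$, and their symbols in that order add up to $G$. Hence
$$
-2\langle\xi,\eta+\zeta\rangle\,\sigma_1(jS)=G-2\bigl(\gamma_{\xi\eta}\langle\xi,\eta\rangle+\gamma_{\xi\zeta}\langle\xi,\zeta\rangle\bigr)(\gamma_{\eta\zeta}+\gamma_{\zeta\eta}).
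$$
By (4), the right-hand side equals $\Delta-2\langle\xi,\eta+\zeta\rangle(\gamma_{\xi\eta}\gamma_{\eta\zeta}+\gamma_{\xi\zeta}\gamma_{\zeta\eta})$. ∎

The *eikonal covering* $\hat{\mathcal E}\to\mathcal E$ is obtained by adjoining an unknown $S$ subject only to (7), solved locally for one derivative. All functions on $\hat{\mathcal E}$ are admissible. On the Whitney product $\tilde{\mathcal E}\times_{\mathcal E}\hat{\mathcal E}$, the covector $\xi=(S_1,S_2,S_3)$ is a generic point of $C$ over the field of functions on $\tilde{\mathcal E}$.

Let $p$ be a rational function on $C$ with coefficients on $\tilde{\mathcal E}$. Extend it off $C$ as a quotient of polynomials, and put $\psi=p(S_1,S_2,S_3)$ and $p^i=\partial p/\partial\xi_i$. Differentiating (7) shows that
$$
2f^{ij}S_i\psi_j=(Hp)(\xi). \tag{9}
$$

### 2.3. Poles of symbols

**Lemma 4.** *Let $p\in K(C)$ be homogeneous with tame coefficients, and suppose that $Hp$ is a polynomial. If $p$ has a pole along the generator of $C$ spanned by $\theta$, then $\Delta(\theta,\eta,\zeta)=0$ for all $\eta$ and $\zeta$.*

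*Proof.* The components of $\theta$ can be taken algebraic over the coefficients of $p$ and the functions on $\mathcal E$. So they are tame.

Write $p=y^{-n}p_*$ with $n>0$, where $y$ is a local equation of the generator and $p_*$ is a unit. The function $Hp/p=-nHy/y+Hp_*/p_*$ has no pole along the generator. So $H$ is tangent to the generator. This means that the covector
$$
2f^{kl}\theta_kD_l\theta_i+D_i(f^{kl})\theta_k\theta_l=2f^{kl}\theta_k\,(D_l\theta_i-D_i\theta_l)
$$
is proportional to $\theta_i$. The equality here follows by differentiating $g(\theta)=0$.

The nonzero vector $f^{kl}\theta_k$ lies in the plane $\ker\theta$. Hence the horizontal differential of $\theta_i\,dx^i$ vanishes on that plane, which is the Frobenius condition. Assuming, say, that $\theta_1\ne0$, the equations
$$
S_2=(\theta_2/\theta_1)S_1,\qquad S_3=(\theta_3/\theta_1)S_1
$$
are therefore compatible. They define a covering of $\tilde{\mathcal E}$ with nonlocal variables $S,S_1,S_{11},\dots$

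Modulo tame forms, $\delta S$ is killed by two first order operators with independent symbols. So $S$ is a tame eikonal. By Lemma 3, the function (8) has no pole along $\Pi_\theta$. Thus $\Delta(\theta,\eta,\zeta)$ vanishes on $\Pi_\theta$, and by homogeneity it vanishes identically. ∎

## 3. Nonintegrable equations

Throughout this section $\Delta\ne0$, and $S$ is the nonlocal variable of $\hat{\mathcal E}$. By (8), $\sigma_1(jS)$ has a pole along $\Pi_\xi$.

### 3.1. Lifts of shadows

Let $\varphi$ be a tame shadow with $\operatorname{ord}\delta\varphi\le1$, and put $p_1=\sigma_1(\delta\varphi)$. Let $p$ be a homogeneous function on $C$ with tame coefficients such that
$$
Hp=-f^{ij,k}\varphi_k\,\xi_i\xi_j . \tag{10}
$$
By (2) and Lemma 2, we may take $p=p_1$. We may also take $\varphi=0$ and any $p$ with $Hp=0$.

By (9) and (10), the pair $(\varphi,\psi)$ solves the linearization of the system (1), (7). So there is a derivation $X$ from functions on $\hat{\mathcal E}$ to functions on $\tilde{\mathcal E}\times_{\mathcal E}\hat{\mathcal E}$ that commutes with the $D_i$ and satisfies
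$$
Xx^i=0,\qquad Xu=\varphi,\qquad XS=\psi .
$$
It acts on the modules $\Omega$ and $J$ of $\hat{\mathcal E}$ by $X\delta h=\delta Xh$, $Xjh=jXh$ and the Leibniz rule.

**Lemma 5.** (a) *A homogeneous function $p$ of nonzero degree with tame coefficients and $Hp=0$ is zero.*

(b) *If $\varphi$ is a tame shadow with $\operatorname{ord}\delta\varphi\le1$, then $\sigma_1(\delta\varphi)$ is a linear function.*

*Proof.* Let $\alpha$ be a form on $\hat{\mathcal E}$ of order at most $m$. Write $Q\alpha=P\omega$ as in Lemma 2. Then
$$
Q\,X\alpha=P\,\delta\varphi+X(P)\omega-X(Q)\alpha,
$$
where $X(P)$ and $X(Q)$ are obtained by applying $X$ to the coefficients. Hence $X\alpha$ has order at most $m+1$, and $\sigma_{m+1}(X\alpha)=p_1\sigma_m(\alpha)$.

By the Leibniz rule, on $S^2\Omega$ the derivation $X$ raises orders by at most one and multiplies symbols by $p_1(\eta)+p_1(\zeta)$. The same holds on $J$: choose $Q\neq0$ with $Qe\in S^2\Omega$ and use $Q\,Xe=X(Qe)-X(Q)e$.

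Now put $e=j\psi-p^iD_i\,jS$. Since $j\psi=X\,jS$, we have $\operatorname{ord}e\le2$ and
$$
\sigma_2(e)=\bigl(p_1(\eta)+p_1(\zeta)-p^i(\eta_i+\zeta_i)\bigr)\,\sigma_1(jS).
$$
On the other hand, by (3) the form $\bar e$ is a combination of the differentials of the coefficients of $p$, so it is tame. By Lemma 3, $\sigma_2(e)$ has no pole along $\Pi_\xi$. Therefore
$$
p_1(\eta)+p_1(\zeta)=p^i(\eta_i+\zeta_i)\quad\text{on }\Pi_\xi . \tag{11}
$$

(a) Take $\varphi=0$. By (11), the linear form with coefficients $p^i$ vanishes on the plane $\xi^\perp$, which contains $\xi$. Euler's identity gives $(\deg p)\,p(\xi)=0$.

(b) Take $p=p_1$ and set $r(\eta)=\bigl(p_1(\eta)-p^i\eta_i\bigr)/\langle\xi,\eta\rangle$. This function has degree zero, and (11) says that $r(\eta)=r(\zeta)$ on $\Pi_\xi$. So $r$ does not depend on $\eta$, and $p_1$ is linear. ∎

### 3.2. The symbol of order zero

**Lemma 6.** *Let $\varphi$ be a tame shadow with $\operatorname{ord}\delta\varphi\le1$ and $\sigma_1(\delta\varphi)=a^i\xi_i$. Then $p_0=\sigma_0(\delta\varphi-a^iD_i\omega)$ has no poles.*

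*Proof.* The functions $a^i$ are tame. Take $p=a^i\xi_i$ in Section 3.1, and consider the derivation $Y=X-a^iD_i$ on functions, on $\Omega$ and on $J$. It satisfies
$$
[Y,D_i]=(D_ia^k)D_k,\qquad YS=0,\qquad \operatorname{ord}Y\omega\le0,\qquad\sigma_0(Y\omega)=p_0 .
$$

Let $\hat Y$ act on the coefficients of a symbol as $Y$, and on its variables by $\hat Y\eta_i=(D_ia^k)\eta_k$, and likewise for $\zeta$. The covector $\xi$ obeys the same rule, since $YS_i=(D_ia^k)S_k$. Equation (10) says that $\hat Yg$ vanishes on $C$. So $\hat Yg=cg$ for a function $c$ on $\tilde{\mathcal E}$. In particular,
$$
\hat Y\langle\xi,\eta+\zeta\rangle=c\,\langle\xi,\eta+\zeta\rangle .
$$

For an operator $P$ on $\hat{\mathcal E}$, the commutator $[Y,P]$ has order at most $\operatorname{ord}P$ and symbol $\hat Y\sigma(P)$ in that order. If $Q\alpha=P\omega$, then
$$
Q\,Y\alpha=P\,Y\omega+[Y,P]\omega-[Y,Q]\alpha .
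$$
Hence $Y$ does not raise orders on $\Omega$, and acts on symbols as $\hat Y+p_0$. As in Lemma 5, it follows that $Y$ does not raise orders on $J$, and acts on symbols there as $\hat Y+p_0(\eta)+p_0(\zeta)$.

The element
$$
Y\,jS=j(a^iS_i)-a^i\,jS_i=S_i\,ja^i+\delta a^i\,\delta S_i
$$
has a tame linear part. So $\bigl(\hat Y+p_0(\eta)+p_0(\zeta)\bigr)\sigma_1(jS)$ has no pole along $\Pi_\xi$. By (8), this means that
$$
\hat Y\Delta=\bigl(c-p_0(\eta)-p_0(\zeta)\bigr)\Delta \tag{12}
$$
on $\Pi_\xi$. By homogeneity, (12) holds identically.

Write $\xi=s\,\theta(\lambda)$, $\eta=s'\theta(\mu)$, $\zeta=s''\theta(\mu')$, and $\Delta=s^2s's''\Delta_0(\lambda,\mu,\mu')$. The derivation $\hat Y$ acts linearly on the coordinates $(s,s\lambda,s\lambda^2)$ of $\xi$. Hence $\hat Ys/s$ and $\hat Y\lambda=y(\lambda)$ are polynomials in $\lambda$, and the same polynomials serve for $\eta$ and $\zeta$. So (12) shows that
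$$
\hat Y\Delta_0/\Delta_0+p_0(\theta(\mu))+p_0(\theta(\mu')) \tag{13}
$$
is a polynomial in $\lambda,\mu,\mu'$.

Suppose that $p_0(\theta(\mu))$ has a pole at $\mu=z$. After a constant Möbius transformation of the parameter we may assume that $z$ is finite. By (2) and Lemma 2, $Hp_0$ is a polynomial. Lemma 4 then gives $\Delta_0(z,\mu,\mu')=0$. In particular, $z$ is a function of $\nabla u$, and $Yz$ is defined.

Write $\Delta_0=(\lambda-z)^m(\mu-z)^n\Delta_1$, where $m\ge1$ and $\Delta_1$ has neither zero nor pole along $\lambda=z$ or $\mu=z$. Then
$$
\frac{\hat Y\Delta_0}{\Delta_0}=m\,\frac{y(\lambda)-Yz}{\lambda-z}+n\,\frac{y(\mu)-Yz}{\mu-z}+\frac{\hat Y\Delta_1}{\Delta_1}.
$$
Since (13) has no pole along $\lambda=z$, we get $y(z)=Yz$. But then $\hat Y\Delta_0/\Delta_0$ has no pole along $\mu=z$ either, so the pole of $p_0(\theta(\mu))$ survives in (13). This is a contradiction. ∎

### 3.3. The structure of shadows

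**Theorem 1.** *Let Equation (1) be nonintegrable, and let $\varphi$ be a nontautological shadow in any covering. Then*
$$
\delta\varphi=(a^iD_i+b)\,\omega+\beta,\qquad\operatorname{ord}\beta\in\{-1,-\infty\},
$$
*with tame functions $a^i$ and $b$. Consequently, one essential shadow with $\nu(\varphi)\ne-1$ implies integrability.*

*Proof.* By (2), $\operatorname{ord}\ell(\delta\varphi)\le2$. If $m=\operatorname{ord}\delta\varphi\ge2$, then Lemma 2 gives $H\sigma_m(\delta\varphi)=0$, contrary to Lemma 5(a). So $m\le1$, and $\sigma_1(\delta\varphi)=a^i\xi_i$ by Lemma 5(b).

By Lemma 6, the function $p_0$ has degree zero and no poles. It is therefore a tame function $b$, and $\beta=\delta\varphi-(a^iD_i+b)\omega$ has order $n\le-1$.

The form $\ell\beta$ lies in $\Omega_0$, which has no nonzero elements of negative order. If $-\infty<n\le-2$, then Lemma 2 gives $H\sigma_n(\beta)=0$, again contrary to Lemma 5(a). ∎

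**Remark 1.** The value $-1$ occurs. The equation
$$
u_{yt}=\bigl(u_x^{-1/3}\bigr)_x
$$
is not integrable, because $u_{yt}=h(u_x)u_{xx}$ is integrable only for constant or exponential $h$ [4, Section 4.2]. It has the covering $w_x=u$, $w_{yt}=u_x^{-1/3}$, in which $w$ is tame.

The function $\chi=x^2w_x-xw$ is a symmetry of $w_{yt}=w_{xx}^{-1/3}$, as one sees from $\chi_{xx}=x^2w_{xxx}+3xw_{xx}$. Hence
$$
\varphi=\chi_x=x^2u_x+xu-w
$$
is a shadow. Since $\sigma_{-1}(\delta w)=1/\xi_x$, we have $\nu(\varphi)=-1$. The same mechanism produces classical quasilocal symmetries in two variables [1].

## 4. Linearly degenerate equations

### 4.1. First integrals

In the next lemma $\Delta$ is allowed to vanish.

**Lemma 7.** *Let (1) be linearly degenerate. Let $p\ne0$ be a homogeneous function on $C$ of degree $m\neq0$, with tame coefficients, such that $Hp=V$ does not depend on $\xi$. Then $\gamma_{\xi\eta}$ does not depend on $\eta$.*

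*Proof.* The function $V$ is tame. On $\tilde{\mathcal E}\times_{\mathcal E}\hat{\mathcal E}$ we have $\delta\psi=\alpha+p^kD_k\,\delta S$, where $\alpha$ is a combination of the differentials of the coefficients of $p$. Applying $\delta$ to (9), we find that
$$
2f^{ij}S_iD_j\bigl(\alpha+p^kD_k\,\delta S\bigr)-\delta V
$$
has order at most $1$.

Put $n=\max(2,\ \operatorname{ord}\alpha+1,\ \operatorname{ord}\delta V)$, $b=\sigma_{n-1}(\alpha)$ and $v=\sigma_n(\delta V)$. Taking symbols in order $n$ gives
$$
2\langle\xi,\eta\rangle\,b(\eta)-\varepsilon\,p^k\eta_k\,\langle\xi,\xi\rangle_\eta=v(\eta), \tag{14}
$$
where $\varepsilon=1$ if $n=2$, and $\varepsilon=0$ otherwise.

Expand $\alpha$ in a basis of forms on $\tilde{\mathcal E}$ adapted to the filtration. This shows that $b$ is a linear combination of symbols defined over $\tilde{\mathcal E}$. Since $\xi$ is generic over $\tilde{\mathcal E}$, neither $b$ nor $v$ has a pole at $\eta=\xi$.

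Set $\eta=\xi$ in (14). Linear degeneracy gives $v(\xi)=0$, so $v=0$. If $n>2$, then $b=0$ as well, which contradicts the choice of $n$. Thus $n=2$, and (14) reads
$$
b(\eta)=-p^k\eta_k\,\gamma_{\xi\eta}.
$$
Since $p^k\xi_k=m\,p(\xi)\ne0$, the function $\gamma_{\xi\eta}$ has no pole at $\eta=\xi$. It has degree zero in $\eta$ and no other possible poles, so it is constant in $\eta$. ∎

### 4.2. The five equations

Each of the five equations has a Lax pair $q_t=Aq_x$, $q_y=Bq_x$; see Table 1 and [3, 11]. Fix a generic value of $\lambda$. The Lax pair then defines a covering in which $q$ is tame. Direct substitution shows that $\theta=dx+B\,dy+A\,dt$ is null, so $q$ is an eikonal.

**Table 1.** Lax pairs. In the last row, $c_1=1/(1-\lambda)$ and $c_2=1/(1-(\rho+1)\lambda)$.

| Equation | $A$ | $B$ | $\theta_k\,\partial B/\partial u_k$ |
|---|---|---|---|
| rdDym | $u_x-\lambda$ | $u_y/\lambda$ | $u_y/\lambda^2$ |
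| Pavlov | $\lambda^2-\lambda u_x-u_y$ | $\lambda-u_x$ | $-1$ |
| UHE | $(\lambda u_t-u_y)/\lambda^2$ | $u_y/\lambda$ | $u_y/\lambda^2$ |
| mVWE | $u_t/(\lambda+1)$ | $u_y/\lambda$ | $u_y/\lambda^2$ |
| VWE | $c_1u_t/u_x$ | $c_2u_y/u_x$ | $c_2(c_2-1)u_y/u_x^2$ |

The shadows in the next proposition are known [3, 11, 17]. What we need is their nonlocal order.

**Proposition 4.** *Let $r=1/q_x$. Put $\varphi=r$ for the first four equations and $\varphi=u_xr$ for the VWE. Then $\varphi$ is an essential shadow with $\nu(\varphi)=1$. For each of the five equations, $\gamma_{\xi\eta}$ depends on $\eta$.*

*Proof.* We have $r_t=Ar_x-A_xr$ and $r_y=Br_x-B_xr$. For the first four equations these relations can be written as
$$
\begin{array}{lll}
\text{rdDym:}&\lambda r_x=u_xr_x-u_{xx}r-r_t,&\lambda r_y=u_yr_x-u_{xy}r;\\
\text{Pavlov:}&\lambda r_x=u_xr_x-u_{xx}r+r_y,&\lambda r_y=u_yr_x-u_{xy}r+r_t;\\
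\text{UHE:}&\lambda r_t=u_tr_x-u_{tx}r-r_y,&\lambda r_y=u_yr_x-u_{xy}r;\\
\text{mVWE:}&\lambda r_t=u_tr_x-u_{tx}r-r_t,&\lambda r_y=u_yr_x-u_{xy}r.
\end{array}
$$
Cross-differentiation gives $\ell r=0$ in each case.

The VWE reads $(\rho+1)(u_t/u_x)_y=(u_y/u_x)_t$. Under the variation $\varphi=u_xr$, the ratios $u_t/u_x$ and $u_y/u_x$ vary by $\lambda r_t$ and $(\rho+1)\lambda r_y$ respectively. So $\ell\varphi=0$ here too.

Applying $\delta$ to $q_y=Bq_x$, we get
$$
(\eta_y-B\eta_x)\,\sigma_0(\delta q)=q_x\,\eta_k\,\partial B/\partial u_k .
$$
At $\eta=\theta$ the first factor on the left vanishes, while the right-hand side does not, by Table 1. So $\sigma_0(\delta q)$ has a pole at $\theta$. By Proposition 3, $\gamma_{\xi\eta}$ therefore depends on $\eta$.

The symbol $\sigma_1(\delta r)=-\eta_x\sigma_0(\delta q)/q_x^2$ has a pole at $\theta$ as well. Hence so does $\sigma_1(\delta\varphi)$, and $\nu(\varphi)=1$. ∎

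**Theorem 2.** *In any covering of any of the five equations, every nontautological shadow satisfies $\operatorname{ord}\delta\varphi\le1$ and $\nu(\varphi)\in\{1,0,-\infty\}$.*

*Proof.* If $m=\operatorname{ord}\delta\varphi\ge2$, then $p=\sigma_m(\delta\varphi)$ satisfies $Hp=0$ by (2) and Lemma 2.

If $-\infty<\nu(\varphi)\le-1$, take $\beta=\delta\varphi-P\omega$ of order $\nu(\varphi)$, where $P$ has tame coefficients, and put $p=\sigma(\beta)$. Since $\ell\beta\in\Omega_0$, the function $Hp$ is a polynomial of degree at most zero.

In either case Lemma 7 applies and contradicts Proposition 4. ∎

In particular, the five equations have no local symmetries of order higher than one. The value $\nu=0$ is attained, for example, by the shadow $\psi_{-1}=q_1u_y+x$ of the rdDym equation [2], where $q_{1,x}=1/u_y$.

### 4.3. The criterion

**Theorem 3.** *For a linearly degenerate equation (1), the following conditions are equivalent:*

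1. *it has an essential shadow in some covering;*
2. *it is integrable;*
3. *it is equivalent to the rdDym equation, the Pavlov equation, the UHE, the mVWE, the VWE, or the linear equation $u_{yy}=u_{tx}$.*

*Proof.* The equivalence of conditions 2 and 3 is the classification of Ferapontov and Moss [9, Theorem 4].

Condition 3 implies condition 1 for the five nonlinear equations by Proposition 4. For $u_{yy}=u_{tx}$, take the covering $q_x=u_y$, $q_y=u_t$. Then $q$ is a tame shadow with $\sigma_0(\delta q)=\eta_y/\eta_x$, so $\nu(q)=0$.

It remains to show that condition 1 implies condition 2. Suppose that $\Delta\ne0$ and that $\varphi$ is essential. By Theorem 1, $\delta\varphi=P\omega+\beta$ with $\operatorname{ord}\beta=-1$. The symbol $p=\sigma_{-1}(\beta)$ has tame coefficients, and $Hp=\sigma_0(\ell\beta)$ does not depend on $\xi$. By Lemma 7, $\gamma_{\xi\eta}=\gamma(\xi)$ does not depend on $\eta$.

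Formula (6) now becomes
$$
\Delta=-2\langle\xi,\eta\rangle\bigl(\partial_\zeta\gamma(\xi)-\gamma(\xi)\gamma(\zeta)\bigr).
$$
So the quotient
$$
k=\frac{\Delta}{\langle\xi,\eta\rangle\langle\xi,\zeta\rangle}
$$
does not depend on $\eta$. By symmetry, it does not depend on $\zeta$ either. It has degree zero in $\xi$. Its poles could lie only where $\xi$ is proportional to $\eta$ or $\zeta$, so it has none. Thus $k$ is a nonzero function of $\nabla u$, and
$$
\Delta(\theta,\eta,\zeta)=k\,\langle\theta,\eta\rangle\langle\theta,\zeta\rangle\not\equiv0
$$
for every nonzero null covector $\theta$.

But $p$ is nonzero and has degree $-1$, so it has a pole along some generator of $C$. This contradicts Lemma 4. ∎

**Remark 2.** The equation of minimal hypersurfaces in four-dimensional space has $f^{ij}=(1+|\nabla u|^2)\delta^{ij}-u_iu_j$ and is linearly degenerate [9]. At $\nabla u=0$, formula (4) gives $\Delta=-2\langle\xi,\eta\rangle\langle\xi,\zeta\rangle\ne0$. So this equation has no essential shadows in any covering. The same holds for its Lorentzian form, the Born–Infeld equation in $2+1$ dimensions.

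## 5. Conclusions

Table 2 lists the nonlocal orders that a nontautological shadow can have in an arbitrary analytic covering.

**Table 2.** Nonlocal orders of shadows.

| Equation (1) | Possible values of $\nu(\varphi)$ |
|---|---|
| rdDym, Pavlov, UHE, mVWE, VWE | $1$ (attained for each equation), $0$, $-\infty$ |
| nonintegrable and linearly degenerate | $-\infty$ |
| any other nonintegrable equation | $-1$ (attained in Remark 1), $-\infty$ |

Thus, up to equivalence, the five equations are the only nonlinear linearly degenerate members of the class (1) with any essential nonlocal symmetry. There is no intermediate case in which such an equation has a few essential symmetries but no Lax pair. The two assumptions play different roles. Resonance restricts the essential shadows of a nonintegrable equation to nonlocal order $-1$, and linear degeneracy excludes that order.

The following questions are not settled here:

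1. Does every integrable equation (1) have an essential shadow with $\nu\ge0$? We have shown this only in the linearly degenerate case. A positive answer would turn Theorem 1 into a criterion for the whole class.
2. Which nonintegrable equations, besides that of Remark 1, have shadows with $\nu=-1$?
3. Do the results extend to smooth, nonanalytic coverings?
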